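\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A short proof of the rainbow Mantel theorem\\ for directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babi\'nski, Grzesik and Prorok showed that three directed graphs on the same $n$ vertices contain a rainbow directed triangle whenever every two of them have at least $\frac{10}{9}n^2$ edges in total. Their proof is computer-assisted. We give a short, self-contained proof by hand, valid for every $n$. It is based on a shifting operation that trades double edges for loops, after which it is enough to count pairs of vertices. We also obtain short proofs of their theorems for four or more colors and for oriented graphs.
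\end{abstract}

\section{Introduction}

By Mantel's theorem, a graph with $n$ vertices and more than $\frac14n^2$ edges contains a triangle. In the rainbow form of this question there are $c$ graphs on one vertex set, regarded as $c$ colors, and one looks for a triangle whose edges are taken from three different graphs. For $c\geq4$ the threshold for the number of edges in each color is still $\frac14n^2$, by work of Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV}. For $c=3$ it rises to $\frac{26-2\sqrt7}{81}n^2$, as shown by Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal~\cite{ADMMS}. Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR} later described all triples of densities that force a rainbow triangle.

Babi\'nski, Grzesik and Prorok~\cite{BGP} settled the corresponding problems for directed graphs, where a triangle is either \emph{directed} (edges $uv,vw,wu$) or \emph{transitive} (edges $uv,vw,uw$). In all theorems below the directed graphs have no loops and share a set of $n\geq1$ vertices. With many colors, the complete balanced bipartite graph with all edges taken in both directions and in all colors is extremal.

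\begin{theorem}[\cite{BGP}]\label{thm:intro4}
If $c\geq4$ and each of the directed graphs $G_1,\dots,G_c$ has more than $\frac12n^2$ edges, then they contain both a rainbow directed triangle and a rainbow transitive triangle.
\end{theorem}

The hardest case in~\cite{BGP}, and our main subject, is the directed triangle in three colors. Take three parts $A_1,A_2,A_3$ of size $n/3$. Fill $A_k$ with all edges in the two colors other than $k$, and for $i<j$ add all edges from $A_i$ to $A_j$ in all colors. Every directed triangle lies inside a part, so none is rainbow, and each color has $\frac59n^2-\frac23n$ edges. This is asymptotically best possible.

\begin{theorem}[\cite{BGP}]\label{thm:intro3}
If each of the directed graphs $G_1,G_2,G_3$ has at least $\frac59n^2$ edges, then they contain a rainbow directed triangle.
\end{theorem}

For oriented graphs, in which two vertices are never joined in both directions, the extremal example is the balanced blow-up of a directed triangle, repeated in every color.

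\begin{theorem}[\cite{BGP}]\label{thm:introor}
If $c\geq3$ and each of the oriented graphs $G_1,\dots,G_c$ has more than $\frac13n^2$ edges, then they contain a rainbow transitive triangle.
\end{theorem}

We give new proofs of these three theorems, in the stronger forms established in~\cite{BGP}, where only sums of the numbers $e(G_i)$ are assumed to be large. The remaining result of~\cite{BGP}, on transitive triangles in three colors, is obtained there by a short reduction to~\cite{ADMMS}, and we do not revisit it.

The original proof of Theorem~\ref{thm:intro3}, the only one we know of, uses three successive matchings to divide the vertices into ten classes. The bounds between the classes are partly verified by a script and then sharpened by a case analysis in an auxiliary graph. The resulting optimization problem in four variables is left to computer algebra or Lagrange multipliers. We replace all of this by one shifting lemma, which puts loops at both ends of every double edge without losing edges in any color. The loops then sort the vertices into four classes, only three kinds of pairs of vertices matter, and the optimization reduces to the inequality between the arithmetic and geometric means.

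Several ingredients come from earlier work. Comparing the number of edges in two colors with the total number of edges, using three two-colored classes and a remainder, is the strategy of~\cite{ADMMS} and~\cite{BGP}. Lemma~\ref{lem:common} is a directed form of~\cite[Lemma~2.1]{ADMMS}, and the observation behind Lemma~\ref{lem:pairs}(b) is essentially~\cite[Claim~8]{BGP}. Shifting is a classical technique going back to Erd\H os, Ko and Rado~\cite{EKR}. Our version was suggested by the degeneration of matrix spaces to Borel-fixed ones, as used by Draisma, Kraft and Kuttler~\cite{DKK}, but it involves no linear algebra. No result from these papers is used in the proofs.

Section~\ref{sec:prelim} contains the notation and three lemmas. Directed triangles are treated in Section~\ref{sec:dir4} for at least four colors and in Section~\ref{sec:dir3} for three colors. Section~\ref{sec:trans} completes the proof of Theorem~\ref{thm:intro4}, and Section~\ref{sec:or} proves Theorem~\ref{thm:introor}. The proof of Theorem~\ref{thm:intro3} consists of Sections~\ref{sec:prelim} and~\ref{sec:dir3} only.

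\section{Notation and Preliminaries}\label{sec:prelim}

Our proofs create loops, so we allow the edge set of a directed graph on $V$ to be any subset of $V\times V$. A loop counts as one edge. For a sequence $G=(G_1,\dots,G_c)$ of directed graphs on $V$, the edges of $G_i$ have \emph{color}~$i$, and $e(G)=\sum_ie(G_i)$. A \emph{pair} is always an ordered pair $(u,v)\in V\times V$, possibly with $u=v$. Put
\[
e_i(u,v)=\mathbf 1[uv\in G_i]+\mathbf 1[vu\in G_i],\qquad e(u,v)=\sum_i e_i(u,v).
\]
The sum of $e_i(u,v)$ over all $n^2$ pairs is $2e(G_i)$. Two distinct vertices with $e_i(u,v)=2$ form a \emph{double edge} in color $i$.

A \emph{rainbow walk} consists of edges $uv$, $vw$, $wu$ in three different colors, where $u,v,w$ need not be distinct. We call $G$ \emph{admissible} if it has no rainbow walk. When there are no loops, this just means that $G$ has no rainbow directed triangle. An admissible $G$ has the following property.
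\begin{equation}\label{eq:loop}
\text{If $uv\in G_i$ and $vu\in G_j$ with $i\neq j$, then neither $u$ nor $v$ has a loop in a third color.}
\end{equation}
In particular, no vertex has loops in three colors. We call $G$ \emph{reduced} if $e_i(u,v)=2$ always implies that both $u$ and $v$ have a loop in color $i$.

\begin{lemma}[Shifting]\label{lem:shift}
Let $c\in\{3,4\}$ and let $G$ be admissible. There is a reduced admissible $G^*$ on the same vertex set with $e(G_i^*)\geq e(G_i)$ for every $i$. If $c=3$ and $G$ has a double edge but no loops, then moreover $e(G^*)>e(G)$.
\end{lemma}

\begin{proof}
Suppose that $a,b$ form a double edge in some color, and that one of them has no loop in this color. Let $S=\{a,b\}$. Call color $i$ \emph{special} if the set of edges of $G_i$ inside $S$ is $\{ab,ba\}$ or $\{aa,bb\}$, and let $s$ be the number of special colors. We obtain $G'$ from $G$ by the following changes.
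\begin{enumerate}[label=(S\arabic*),itemsep=0pt,topsep=4pt]
\item Let $x\notin S$. If $G_i$ has exactly one edge from $S$ to $x$, it becomes $ax$. If $G_i$ has exactly one edge from $x$ to $S$, it becomes $xb$.
\item The edges of $G_i$ inside $S$ are replaced by the following ones: $ab$ if there was at least one edge, $aa$ if there were two with a common tail, $bb$ if there were two with a common head, and $ba$ if there were all four.
\item We add loops at $a$ in the first $\min(s,2)$ special colors, and loops at $b$ in the last $\min(s,2)$ special colors.
\end{enumerate}

\emph{No color loses edges.} Rules (S1) and (S2) preserve the number of edges in each color, except that each special color loses one. As $s\leq4$, rule (S3) gives each special color at least one loop. If $1\leq s\leq3$, it gives some color two loops, so $e(G')>e(G)$.

\emph{The number of double edges decreases.} If $G_i$ has $t$ edges between $x\notin S$ and $S$, then they form at least $\max(t-2,0)$ double edges, and after (S1) they form exactly that many. Inside $S$, a double edge appears in $G_i'$ only if $G_i$ had all four edges there. So no color gains a double edge inside $S$, and the one we started with disappears.

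\emph{The sequence $G'$ is admissible.} The rules give the following implications for $x\notin S$.
\begin{center}
\begin{tabular}{c|l}
edge of $G_i'$ & consequence for $G_i$\\ \hline
$ax$ \ / \ $xb$ & some edge from $S$ to $x$ \ / \ from $x$ to $S$ is present\\
$bx$ \ / \ $xa$ & both edges from $S$ to $x$ \ / \ from $x$ to $S$ are present\\
$aa$ \ / \ $bb$ & each vertex of $S$ has an in-neighbor \ / \ an out-neighbor in $S$\\
$ab$ & some edge inside $S$ is present\\
$ba$ & all four edges inside $S$ are present
\end{tabular}
\end{center}
Given a rainbow walk in $G'$, we find one in $G$ with the same colors, changing only the vertices that lie in $S$. There is nothing to do if the walk avoids $S$. Otherwise it has one of the forms below, up to rotation, where $x,y\notin S$ and $p,q\in S$. Each edge that we choose in $G$ has the color of the edge it replaces.
\begin{itemize}[itemsep=0pt,topsep=4pt]
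\item $x\to a\to y\to x$. Choose an edge $py$. Then $xp$ is present.
\item $x\to a\to b\to x$. Choose an edge $pq$. Then $xp$ and $qx$ are present.
\item $x\to b\to a\to x$. Choose edges $xp$ and $qx$. Then $pq$ is present.
\item $x\to a\to a\to x$. Choose an edge $qx$ and then an edge $pq$. Then $xp$ is present.
\item $a\to a\to b\to a$. Choose an edge inside $S$ in the color of $ab$, extend it backwards within $S$ in the color of $aa$, and close the walk in the color of $ba$.
\item $a\to a\to a\to a$. By (S3), one of the three colors is not special, so in this color $G$ contains $pa$ and $pb$ for some $p$. Take two steps backwards from $p$ within $S$ in the other two colors, and close the walk with $pa$ or $pb$.
\end{itemize}
The remaining forms $x\to b\to y\to x$, \ $x\to b\to b\to x$, \ $a\to b\to b\to a$ and $b\to b\to b\to b$ follow by reversing all edges and exchanging $a$ and $b$. Hence $G'$ is admissible.

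Repeating the operation, we reach a reduced $G^*$ after finitely many steps. If $c=3$ and $G$ has a double edge but no loops, then there is a first step, and in it $1\leq s\leq3$. So $e(G^*)>e(G)$.
\end{proof}

\begin{lemma}\label{lem:common}
In a directed graph $H$, at least $e(H)$ pairs $(v,w)$ have a common in-neighbor or a common out-neighbor.
\end{lemma}

\begin{proof}
Let $m(v)$ be the number of such pairs with first entry $v$. Every edge $uv$ satisfies $m(u)\geq d^-(v)$ and $m(v)\geq d^+(u)$. Therefore
\[
2\sum_v m(v)\geq\sum_{uv\in H}\left(\frac{m(u)}{d^+(u)}+\frac{m(v)}{d^-(v)}\right)
\geq\sum_{uv\in H}\left(\frac{d^-(v)}{d^+(u)}+\frac{d^+(u)}{d^-(v)}\right)\geq2e(H).\qedhere
\]
\end{proof}

A pair $(u,v)$ is \emph{heavy} if $e_i(u,v)=2$ for one color $i$ and $e_j(u,v)=1$ for all other colors~$j$. It is \emph{light} if $e(u,v)\leq2$.

\begin{lemma}\label{lem:pairs}
Let $c\geq3$ and let $G$ be reduced and admissible.
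\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=4pt]
\item If $e_i(u,v)=e_j(u,v)=2$ with $i\neq j$, then $e_k(u,v)=0$ for every other color $k$.
\item For every $Y\subseteq V$, the set $Y\times Y$ contains at least half as many light pairs as heavy pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge in color $k$, the opposite edge in color $i$ and the loop at $u$ in color $j$ would contradict~\eqref{eq:loop}.

(b) The two vertices of a heavy pair are distinct and have loops in the color of their double edge. By~\eqref{eq:loop}, their edges in the other colors all point the same way. So the number of heavy pairs in $Y\times Y$ is $2e(H)$, where $H$ is the directed graph on $Y$ in which $uv$ is an edge if $uv$ has all colors and $vu$ has exactly one.

Let $uv,uw\in H$, possibly with $v=w$, and let $k$ be the color of $wu$. An edge $vw$ in a color other than $k$ would give a rainbow walk, since $uv$ has all colors. So $vw$ has at most one color, and by symmetry so does $wv$. Thus $(v,w)$ is light. Reversing all edges, we get the same conclusion when $vu,wu\in H$. Lemma~\ref{lem:common} now gives at least $e(H)$ light pairs in $Y\times Y$.
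\end{proof}

\section{Directed triangles in four or more colors}\label{sec:dir4}

The following statement, which is \cite[Theorem~6]{BGP}, gives the first half of Theorem~\ref{thm:intro4}.

\begin{theorem}\label{thm:dir4}
If $c\geq4$ and the directed graphs $G_1,\dots,G_c$ have more than $\frac c2n^2$ edges in total, then they contain a rainbow directed triangle.
\end{theorem}

\begin{proof}
Keeping the four largest graphs, we may assume that $c=4$ and $e(G)>2n^2$. If the theorem fails, then by Lemma~\ref{lem:shift} we may take $G$ to be reduced and admissible. Let there be $h$ heavy and $\ell$ light pairs. Heavy pairs have $e(u,v)=5$, and by Lemma~\ref{lem:pairs}(a) all other pairs have $e(u,v)\leq4$. Lemma~\ref{lem:pairs}(b) then gives $2e(G)\leq4n^2+h-2\ell\leq4n^2$, a contradiction.
\end{proof}

\section{Directed triangles in three colors}\label{sec:dir3}

We now prove the main theorem, \cite[Theorem~11]{BGP}, which contains Theorem~\ref{thm:intro3}.

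\begin{theorem}\label{thm:dir3}
If the directed graphs $G_1,G_2,G_3$ satisfy $e(G_i)+e(G_j)\geq\frac{10}{9}n^2$ for all $i\neq j$, then they contain a rainbow directed triangle.
\end{theorem}

\begin{proof}
Suppose not. Throughout the proof, $\{i,j,k\}=\{1,2,3\}$. Define
\[
w_k(u,v)=\frac{e_i(u,v)+e_j(u,v)}{2}-1,\qquad W_k=\sum_{(u,v)}w_k(u,v)=e(G_i)+e(G_j)-n^2.
\]
Some color has more than $\binom n2$ edges, so $G$ has a double edge. By Lemma~\ref{lem:shift}, we may replace $G$ by a reduced admissible triple satisfying
\begin{equation}\label{eq:hyp}
W_k\geq\frac{n^2}{9}\quad\text{for every $k$},\qquad W_1+W_2+W_3>\frac{n^2}{3}.
\end{equation}

Let $X_k$ be the set of vertices with loops in both colors $i$ and $j$. The sets $X_1,X_2,X_3$ are disjoint. Let $Y$ consist of the remaining vertices, and put $x_k=|X_k|$ and $y=|Y|$. Finally, let
\[
p_k=\sum_{(u,v)\in Y\times Y}\max\bigl(w_k(u,v),0\bigr).
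\]

\begin{claim}\label{cla:bounds}
We have
\begin{align}
W_k&\leq x_k^2+x_ky+p_k,\label{eq:one}\\
W_1+W_2+W_3&\leq x_1^2+x_2^2+x_3^2+\tfrac13y^2,\label{eq:total}\\
p_1+p_2+p_3&\leq\tfrac23y^2.\label{eq:p}
\end{align}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:pairs}(a), a pair on which some $w_k$ is positive is of one of three kinds, up to a permutation of the colors.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$(e_1,e_2,e_3)$ & $(w_1,w_2,w_3)$ & $w_1+w_2+w_3$\\ \hline
$(2,2,0)$ & $(0,0,1)$ & $1$\\
$(2,1,1)$ & $(0,\frac12,\frac12)$ & $1$\\
$(2,1,0)$ & $(-\frac12,0,\frac12)$ & $0$
\end{tabular}
\end{center}
If $w_k(u,v)>0$, then $u$ and $v$ are joined by opposite edges in colors $i$ and $j$. By~\eqref{eq:loop}, neither has a loop in color $k$, so $u,v\in X_k\cup Y$. If $w_k(u,v)=1$, then $u,v\in X_k$, because $G$ is reduced. Hence each of the $2x_ky$ pairs between $X_k$ and $Y$ contributes at most $\frac12$ to $W_k$, and~\eqref{eq:one} follows.

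Pairs of the second kind are exactly the heavy pairs. Two of their weights are positive, so they lie in $Y\times Y$. Let $h$ be their number, and let $\ell$ be the number of light pairs in $Y\times Y$. Lemma~\ref{lem:pairs}(b) gives $h\leq2\ell$, and so
\[
h-\ell\leq\tfrac13(h+\ell)\leq\tfrac13y^2.
\]

The sum $w_1+w_2+w_3=e(u,v)-3$ equals $1$ on pairs of the first two kinds, is at most $-1$ on light pairs, and is at most $0$ on all others. There are at most $x_1^2+x_2^2+x_3^2$ pairs of the first kind, so $W_1+W_2+W_3\leq x_1^2+x_2^2+x_3^2+h-\ell$. This proves~\eqref{eq:total}.

No pair in $Y\times Y$ is of the first kind. So a pair in $Y\times Y$ contributes $1$ to $p_1+p_2+p_3$ if it is heavy, $0$ if it is light, and at most $\frac12$ otherwise. The total is at most $\frac12(y^2+h-\ell)\leq\frac23y^2$, which is~\eqref{eq:p}.
\end{proof}

Put $t_k=\frac12(y+p_k/y)$, or $t_k=0$ if $y=0$. Then $2t_k\geq y$, and $t_k^2\geq p_k$ by the inequality between the arithmetic and geometric means. From~\eqref{eq:hyp} and~\eqref{eq:one} we get $\frac19n^2\leq(x_k+t_k)^2$, that is, $x_k\geq\frac13n-t_k$. By~\eqref{eq:p} we have $t_i+t_j\leq\frac43y$. Hence, for every $k$,
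\[
x_k=n-y-x_i-x_j\leq n-y-\tfrac23n+\tfrac43y=\frac{n+y}{3}.
\]
Since $x_1+x_2+x_3=n-y$, inequality~\eqref{eq:total} yields
\[
W_1+W_2+W_3\leq\frac{(n+y)(n-y)}{3}+\frac{y^2}{3}=\frac{n^2}{3},
\]
contrary to~\eqref{eq:hyp}.
\end{proof}

\section{Transitive triangles in four or more colors}\label{sec:trans}

The second half of Theorem~\ref{thm:intro4} follows from Theorem~\ref{thm:dir4}. We delete the unpaired edges in some colors and double them in the others, a device used for three colors in~\cite[Section~6]{BGP}.

\begin{theorem}
If $c\geq4$ and the directed graphs $G_1,\dots,G_c$ have more than $\frac c2n^2$ edges in total, then they contain a rainbow transitive triangle.
\end{theorem}

\begin{proof}
Again we may assume that $c=4$. Let $B_i=\{uv:e_i(u,v)=2\}$ and $U_i=\{uv:e_i(u,v)\geq1\}$, so that $e(B_i)+e(U_i)=2e(G_i)$. One of the sequences $(B_1,B_2,U_3,U_4)$ and $(U_1,U_2,B_3,B_4)$ has more than $2n^2$ edges. By Theorem~\ref{thm:dir4} it contains a rainbow directed triangle, and this triangle uses some $B_i$. So $G$ has three vertices joined pairwise in three different colors, with a double edge on one side. At least one of the two directions of that side gives a transitive triangle.
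\end{proof}

\section{Transitive triangles in oriented graphs}\label{sec:or}

Theorem~\ref{thm:introor} is contained in the next statement, for which Lemma~\ref{lem:common} alone suffices.

\begin{theorem}
If $c\geq3$ and the oriented graphs $G_1,\dots,G_c$ have more than $\frac c3n^2$ edges in total, then they contain a rainbow transitive triangle.
\end{theorem}

\begin{proof}
Keeping the three largest graphs, we may assume that $c=3$ and $e(G)>n^2$. Suppose that there is no rainbow transitive triangle. Let $uv$ be an edge of $H$ if $e(u,v)=3$ and at least two of these three edges go from $u$ to $v$. Exactly $2e(H)$ pairs have $e(u,v)=3$, and all other pairs have $e(u,v)\leq2$.

Let $uv,uw\in H$. If $vw\in G_i$, choose $j\neq i$ with $uw\in G_j$. These two edges and the edge between $u$ and $v$ in the third color form a rainbow transitive triangle. The same happens if $wv\in G_i$. Hence $e(v,w)=0$, and this also holds when $v=w$. Reversing all edges, we get $e(v,w)=0$ whenever $vu,wu\in H$. By Lemma~\ref{lem:common}, at least $e(H)$ pairs have no edges, so $2e(G)\leq2n^2+2e(H)-2e(H)=2n^2$, a contradiction.
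\end{proof}

\end{document}
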